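# Characters of Springer representations and Hecke algebra discrete series on all conjugacy classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ciubotaru and Trapa gave a closed formula for the characters of total Springer representations, and of discrete series of graded affine Hecke algebras, on elliptic conjugacy classes. We remove the ellipticity hypothesis. For discrete series we obtain the entire Hecke algebra character, including all weight multiplicities, for every finite Coxeter group and all real parameters. For Springer representations we obtain every value $\chi_{e,\phi}(w)$, without the Lusztig–Shoji algorithm. In type $B_n$ the formula becomes a Murnaghan–Nakayama rule. The main tool is a wall-crossing identity for Jacquet modules, proved with Dirac operators.

## 1. Introduction

### 1.1. Previous results

Let $\chi$ be the $W$-character of an irreducible discrete series module of a graded affine Hecke algebra, or a total Springer character $\chi_{e,\phi}$ that is nonzero on the elliptic set. Ciubotaru and Trapa [CT] showed that for elliptic $w$,

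$$\chi(w)=\frac{\chi_{\tilde\sigma^+}(\tilde w)-\chi_{\tilde\sigma^-}(\tilde w)}{\chi_{S^+}(\tilde w)-\chi_{S^-}(\tilde w)}. \tag{1.1}$$

Here $\tilde w$ lifts $w$ to the pin cover $\widetilde W$, the $S^\pm$ are the spin modules, and $\tilde\sigma^+-\tilde\sigma^-$ is the Dirac index. In the Springer case they identified the index from the Springer correspondence. For nonelliptic $w$, the numerator and denominator both vanish.

Ciubotaru, Opdam and Trapa [COT] extended the index theory to all elliptic virtual modules with unequal parameters. Ciubotaru and Opdam [CO] classified discrete series uniformly by their elliptic characters. Chan [Ch] proved elliptic orthogonality of discrete series without a crystallographic assumption. Ciubotaru and He [CH1] extended (1.1) to twisted elliptic classes, equivalently to Green polynomials at $q=-1$ on elements with $\det(1+w)\ne0$.

Off the elliptic set, one has the Lusztig–Shoji algorithm and results for particular types. Kim [K1, K2] gave recursions for classical types, and closed formulas when the component group action is forgotten. Ciubotaru, Kato and Kato [CKK] gave an algorithm for discrete series characters of classical type. To our knowledge, no extension of (1.1) to all conjugacy classes was known.

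### 1.2. Notation

Let $W$ be a finite reflection group on a Euclidean space $V$ of dimension $n$, with $V^W=0$. It need not be crystallographic. Let $R$ be the set of **unit** normals to the reflecting hyperplanes. Fix a chamber $C$, with positive roots $R^+$, and a $W$-invariant function $k:R\to\mathbb R$.

The graded Hecke algebra $\mathbb H=\mathbb C[W]\otimes S(V_{\mathbb C})$ is generated by $W$ and commuting elements $x_v$, linear in $v$, with

$$x_vs_\alpha-s_\alpha x_{s_\alpha v}=2k_\alpha\langle v,\alpha\rangle\qquad(\alpha\text{ simple}).$$

All modules are finite-dimensional. A module is a *discrete series* if each of its weights $\nu\in V_{\mathbb C}$ satisfies $\langle\operatorname{Re}\nu,\omega\rangle<0$ for all nonzero $\omega\in\overline C$.

A *flat* is an intersection of reflecting hyperplanes, including $V$ itself. For a flat $L$, put $R_L=R\cap L^\perp$. The reflections in $R_L$ generate the pointwise stabilizer $W_L$. Every fixed space $V^w$ is a flat.

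Let $\mathrm{Cl}(V)$ be the complex Clifford algebra with $v^2=-|v|^2$. In $\mathbb C[W]\otimes \mathrm{Cl}(V)$ put

$$\hat\alpha=s_\alpha\otimes\alpha,\qquad \hat w=w\otimes\tilde w .$$

The $\hat w$ span an algebra $\mathcal T$, whose modules are the genuine representations of $\widetilde W$.

Let $\tau:\mathrm{Cl}(V)\to\mathbb C$ be the coefficient of the volume element for a chosen orientation. For a class function $\chi$ on $W$, put $\operatorname{Str}_\chi=\chi\otimes\tau$. Decomposing $w$ into rotations and reflections on orthogonal subspaces gives

$$\tau(\tilde w)^2=2^{-n}\det(1-w). \tag{1.2}$$

So $\operatorname{Str}_\chi$ on $\mathcal T$ depends only on the elliptic values of $\chi$. Up to a common nonzero constant, $\operatorname{Str}_\chi$ and $\tau$ are the numerator and denominator of (1.1), extended linearly (and by zero on odd elements if $n$ is even).

A *chain* $\mathbf L$ consists of flats $L_0\subset\dots\subset L_j$ and unit vectors $u_i\perp L_{i-1}$ with $L_i=L_{i-1}\oplus\mathbb Ru_i$. Define

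$$J_i=\sum_{\alpha\in R_{L_{i-1}},\ \langle\alpha,u_i\rangle>0}k_\alpha\hat\alpha\ \in\mathcal T .$$

These are analogues of the spin Jucys–Murphy elements of Nazarov and Sergeev. They are skew-adjoint in every unitary genuine representation. For $t>0$, let $J_i^{(t)}\in\mathbb C[J_i]$ act as $J_i/t$ on the eigenspace $-J_i^2=t^2$, and as zero on the other eigenspaces. It vanishes for all but finitely many $t$.

Given $\xi\in L_j$ and $\mathbf t\in\mathbb R_{>0}^j$, call $r_i=\langle\xi,u_i\rangle/t_i$ the *time* of step $i$. The pair $(\mathbf L,\mathbf t)$ is *$\xi$-admissible* if

$$r_1>r_2>\dots>r_j>0 .$$

Call $\xi\in L$ *generic* if, for every chain ending at $L$, all $\langle\xi,u_i\rangle$ are nonzero, and the $|r_i|$ are distinct whenever all $J_i^{(t_i)}\neq0$. This excludes finitely many hyperplanes.

For $w\in W$, put $d=\dim V^w$. For a chain from $0$ to $V^w$, define

$$Q_\chi(\mathbf L,\mathbf t;w)=\frac{\operatorname{Str}_\chi\big(J_1^{(t_1)}\cdots J_d^{(t_d)}\hat w\big)}{\tau(u_1\cdots u_d\,\tilde w)} .$$

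The denominator is nonzero by (1.2), applied to $(V^w)^\perp$. The quotient is independent of the orientation and of the lift $\tilde w$.

### 1.3. New results

**Theorem A.** *Let $X$ be a discrete series $\mathbb H$-module with $W$-character $\chi$. For every $w\in W$ and every generic $\xi\in V^w$,*

$$\chi(w)=(-1)^d\sum_{(\mathbf L,\mathbf t)}Q_\chi(\mathbf L,\mathbf t;w), \tag{1.3}$$

*where the sum is over the $\xi$-admissible pairs from $0$ to $V^w$. More precisely, conjugate $(w,\xi)$ so that $\xi\in\overline C$. Then for all $p\in S(V^w_{\mathbb C})\subset\mathbb H$,*

$$\operatorname{tr}_X(wp)=(-1)^d\sum_{(\mathbf L,\mathbf t)}Q_\chi(\mathbf L,\mathbf t;w)\;p(-t_1u_1-\dots-t_du_d). \tag{1.4}$$

*These values determine the character of $X$ on all of $\mathbb H$.*

The right sides depend on $X$ only through the spin character in the numerator of (1.1). For $d=0$, formula (1.3) is (1.1). For $V^w=\mathbb Ru$ it reads

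$$\chi(w)=-\frac{(\chi_{\tilde\sigma^+}-\chi_{\tilde\sigma^-})(J|J|^{-1}\hat w)}{(\chi_{S^+}-\chi_{S^-})(u\tilde w)},$$

with $J|J|^{-1}=0$ on $\ker J$. For $w=1$, formula (1.4) gives all weight multiplicities. Theorem 4.1 below is a version for arbitrary modules.

Next let $G$ be a complex adjoint semisimple group. Take $V=\mathfrak h_{\mathbb R}$ with the Killing form, and $k_\alpha=-|\alpha^\vee|$, where $\alpha^\vee$ is the coroot along $\alpha$. Let $(e,h,f)$ be an $\mathfrak{sl}_2$-triple with centralizer $Z\subset G$, so that $A(e)=\pi_0(Z)$.

Normalize the Springer action so that $H^0(\mathcal B_e)$ is trivial. Let $\chi_{e,\phi}$ be the character of $\operatorname{Hom}_{A(e)}(\phi,H^*(\mathcal B_e))$. For semisimple $s\in Z$, put $\chi_{e,s}(w)=\operatorname{tr}(ws,H^*(\mathcal B_e))$. Define $\sigma_{e,\phi}$ and $\sigma_{e,s}$ in the same way using only top-degree cohomology. These are given by the Springer correspondence.

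Call $(e,s)$ *elliptic* if $s$ fixes no nonzero vector of $\operatorname{Lie}Z$. Put

$$\Omega=-\Big(\sum_{\alpha\in R^+}k_\alpha\hat\alpha\Big)^2,$$

and let $\mathrm{pr}_e\in\mathcal T$ be the spectral projection of $\Omega$ for the value $|h|^2$.

**Theorem B.** *If $(e,s)$ is elliptic, then for every $w\in W$ and every generic $\xi\in V^w$,*

$$\chi_{e,s}(w)=(-1)^d\sum_{(\mathbf L,\mathbf t)}\frac{\operatorname{Str}_{\sigma_{e,s}}\big(\mathrm{pr}_e\,J_1^{(t_1)}\cdots J_d^{(t_d)}\hat w\big)}{\tau(u_1\cdots u_d\,\tilde w)}, \tag{1.5}$$

*with the same range of summation as in (1.3).*

*For arbitrary $e$ and each $a\in A(e)$, choose a semisimple representative $s_a\in Z$. Let $M_a$ be the centralizer in $G$ of a maximal torus of $Z_Z(s_a)$. Then $(e,s_a)$ is elliptic in the adjoint group of $M_a$, and*

$$\chi_{e,\phi}=\frac1{|A(e)|}\sum_{a\in A(e)}\overline{\operatorname{tr}\phi(a)}\ \operatorname{Ind}_{W(M_a)}^W\chi^{M_a}_{e,s_a}. \tag{1.6}$$

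The new assertion is (1.5); formula (1.6) is the classical induction theorem. Together they give $\chi_{e,\phi}(w)$ for all $e$, $\phi$ and $w$. If $e$ is distinguished, every $(e,s)$ is elliptic, so (1.5) also holds with $\phi$ in place of $s$. As in [CT], the characters are ungraded.

Finally, take $W=W(B_n)$, with $k_\alpha=1/\sqrt2$ for $\alpha=(\pm e_i\pm e_j)/\sqrt2$ and $k_{\pm e_i}=m\in\mathbb R$. For a border strip $\theta$, let $\operatorname{ht}\theta$ be its number of rows minus one. Let $v_\theta$ be $m$ plus the average content (column minus row) of its boxes.

For a sequence $\mathbf a=(a_1,\dots,a_d)$ of positive integers and partitions $\beta,\lambda$ with $|\lambda|=|\mathbf a|+|\beta|$, define $\Psi_\lambda(\mathbf a;\beta)$ recursively. Start with the symmetric group character $\Psi_\lambda(\emptyset;\beta)=\chi^\lambda(\beta)$, and set

$$\Psi_\lambda(\mathbf a;\beta)=-\sum_{I\subset\{2,\dots,d\}}(-2)^{|I|}\sum_\theta(-1)^{\operatorname{ht}\theta}\operatorname{sgn}(v_\theta)\,\kappa_{I,\theta}\,\Psi_{\lambda\setminus\theta}\big((a_i)_{i\notin I\cup\{1\}};\beta\big). \tag{1.7}$$

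Here $\theta$ runs over the removable border strips of $\lambda$ of size $a_1+\sum_{i\in I}a_i$, we put $\operatorname{sgn}0=0$, and

$$\kappa_{\emptyset,\theta}=1,\qquad \kappa_{I,\theta}=\tfrac12\big(1+\operatorname{sgn}(a_1-2|v_\theta|)\big)\quad(I\neq\emptyset).$$

The characters $\chi^\lambda$, inflated from $S_n$, restrict to a basis of the class functions on the elliptic set of $W(B_n)$.

**Theorem C.** *Let $X$ be a discrete series module of type $B_n$, for any real $m$. Write its character on the elliptic set as $\sum_\lambda n_\lambda\chi^\lambda$. If $w$ has positive cycle lengths $\mathbf a$ and negative cycle type $\beta$, then*

$$\chi_X(w)=\sum_\lambda n_\lambda\Psi_\lambda(\mathbf a;\beta).$$

The example in the introduction of [CT] shows that $\mathsf{ds}_m(\lambda)$ has elliptic character $\pm\chi^\lambda$. Its whole $W$-character is therefore $\pm\Psi_\lambda$.

Our strategy is modelled on Harish-Chandra's determination of discrete series characters from matching conditions and growth estimates. The iteration in §4 resembles attractor flow arguments in wall-crossing theory. The Dirac elements are those of [BCT].

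## 2. Preliminaries

### 2.1. Supertraces

For a flat $K$ and an orientation of $K^\perp$, define $\tau_K$ and $\mathcal T_K\subset\mathbb C[W_K]\otimes \mathrm{Cl}(K^\perp)$ as in §1.2. When $K=V$, an orientation is a sign. For a step $L=K\oplus\mathbb Ru$ of a chain, we always match orientations so that

$$\tau_K(uc)=\tau_L(c)\qquad(c\in \mathrm{Cl}(L^\perp)).$$

Two Clifford monomials in an orthonormal basis have a product with nonzero top coefficient only if their index sets are complementary. In that case they supercommute. Hence, for any finite-dimensional space $Y$, the functional $\operatorname{tr}_Y\otimes\tau_K$ is a *supertrace* on $\operatorname{End}(Y)\otimes \mathrm{Cl}(K^\perp)$: it vanishes on supercommutators. Here $\operatorname{End}(Y)$ is even.

**Lemma 2.1.** *Let $\operatorname{Str}$ be a supertrace.*

1. *If $B$ is odd and supercommutes with a homogeneous element $z$, then $\operatorname{Str}(B^2z)=0$.*
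2. *If $A,B$ are odd, anticommute, and supercommute with a homogeneous element $a$, then*
$$\operatorname{Str}((A+B)^{2j+1}a)=\operatorname{Str}(A^{2j+1}a)+\operatorname{Str}(B^{2j+1}a).$$

*Proof.* The supercommutator of $B$ and $Bz$ is $2B^2z$, which gives (1). For (2), expand $(A+B)^{2j+1}=(A^2+B^2)^j(A+B)$. By (1), the terms $A^{2i+1}B^{2l}a$ and $A^{2l}B^{2i+1}a$ with $l>0$ have supertrace zero. ∎

### 2.2. Jacquet modules attached to faces

By a *face* we mean a relatively open face of the reflection arrangement. Put

$$\tilde x_v=x_v-\sum_{\alpha\in R^+}k_\alpha\langle v,\alpha\rangle s_\alpha,\qquad x_v^F=\tilde x_v+\sum_{\alpha>0\text{ on }F}k_\alpha\langle v,\alpha\rangle s_\alpha .$$

A simple reflection $s_\alpha$ permutes $R^+\setminus\{\alpha\}$. Together with the defining relation, this gives $w\tilde x_vw^{-1}=\tilde x_{wv}$.

**Lemma 2.2.** *Let $F$ be a face with span $L$.*

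1. *We have $wx_v^Fw^{-1}=x_{wv}^{wF}$ and $x_v^C=x_v$.*
2. *If $F\subset\overline{F'}$ and $v\in L$, then $x_v^F=x_v^{F'}$.*
3. *For $v\in L$, the element $x_v^F$ commutes with $W_L$ and with every $x_{v'}^F$, $v'\in V$.*

*Proof.* Part (1) is immediate. The roots positive on $F'$ but not on $F$ lie in $R_L$, which gives (2). Commutation with $W_L$ follows from (1).

Choose a chamber $C'$ with $F\subset\overline{C'}$. The $x^{C'}_{v'}$ commute with one another by (1). Since $x_v^F=x_v^{C'}$ and $x^F_{v'}-x^{C'}_{v'}\in\mathbb C[W_L]$, part (3) follows. ∎

For a module $X$ and $\nu\in L_{\mathbb C}$, let $X_{F,\nu}$ be the joint generalized eigenspace of the $x_v^F$, $v\in L$, with eigenvalues $\langle\nu,v\rangle$. It is $W_L$-stable. Define the functional

$$c_{F,\nu}=\operatorname{tr}_{X_{F,\nu}}\otimes\,\tau_L:\ \mathcal T_L\to\mathbb C .$$

It records the elliptic character of $W_L$ on $X_{F,\nu}$. We extend the definition linearly to *virtual modules*, meaning complex linear combinations of modules.

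## 3. The wall-crossing identity

Let $L=K\oplus\mathbb Ru$ be a one-step chain, with associated element $J\in\mathcal T_K$. Let $E$ be a face spanning $K$. Let $F_\pm$ be the two faces spanning $L$ that adjoin $E$, on the sides $\pm u$.

**Theorem 3.1.** *For every virtual module and all $\mu\in K_{\mathbb C}$, $z\in\mathbb C$ and $a\in\mathcal T_L$,*

$$c_{F_+,\mu+zu}(a)-c_{F_-,\mu+zu}(a)=\begin{cases}\operatorname{sgn}(z)\,c_{E,\mu}\big(J^{(|z|)}a\big),&z\in\mathbb R\setminus\{0\},\\ 0,&\text{otherwise.}\end{cases}$$

*Proof.* We may assume that $X$ is a module and that $a=\hat w$ with $w\in W_L$. By definition,

$$x_v^{F_\pm}=x_v^E\pm\sum_{\alpha\in R_K,\ \langle\alpha,u\rangle>0}k_\alpha\langle v,\alpha\rangle s_\alpha. \tag{3.1}$$

By Lemma 2.2, the space $Y=X_{E,\mu}$ is stable under $W_K$ and all $x_v^E$, hence under all $x_v^{F_\pm}$. Put $y_\pm=x_u^{F_\pm}$. Then $X_{F_\pm,\mu+zu}$ is the generalized $z$-eigenspace of $y_\pm$ in $Y$.

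Work in $\operatorname{End}(Y)\otimes \mathrm{Cl}(K^\perp)$ with $\operatorname{Str}=\operatorname{tr}_Y\otimes\tau_K$. Since $w$ commutes with $y_\pm$, every polynomial $g$ satisfies

$$\Phi_\pm(g):=\operatorname{Str}\big(g(y_\pm)\,u\,\hat w\big)=\sum_zg(z)\,c_{F_\pm,\mu+zu}(\hat w). \tag{3.2}$$

Choose orthonormal bases $(v_i)$ of $K^\perp$ and $(v'_i)$ of $L^\perp$. The Dirac elements

$$D=\sum_i x^E_{v_i}\otimes v_i,\qquad D_\pm=\sum_i x^{F_\pm}_{v'_i}\otimes v'_i$$

do not depend on these bases. Compute $\sum_i x^{F_\pm}_{v_i}\otimes v_i$ first by (3.1), and then using $K^\perp=\mathbb Ru\oplus L^\perp$. This gives

$$D\pm J=y_\pm u+D_\pm. \tag{3.3}$$

Conjugation by $\hat\alpha$ sends $x_v^F\otimes v$ to $-x^{s_\alpha F}_{s_\alpha v}\otimes s_\alpha v$, and sends $\hat\beta$ to $-\widehat{s_\alpha\beta}$. With Lemma 2.2(3), this gives the following relations.

- $D$ anticommutes with $\hat\alpha$ for $\alpha\in R_K$, and hence with $J$.
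- $D_\pm$ commutes with $y_\pm$ and anticommutes with $u$.
- Each of $D$, $J$, $D_\pm$, $u$ and $y_\pm u$ anticommutes with $\hat\alpha$ for $\alpha\in R_L$, and hence supercommutes with $\hat w$.

*Even powers.* Squaring (3.3) gives $-D^2-J^2=y_\pm^2-D_\pm^2$. By Lemma 2.1(1), with $B=D_\pm$,

$$\operatorname{Str}\big((-D^2-J^2)^ju\hat w\big)=\operatorname{Str}\big(y_\pm^{2j}u\hat w\big).$$

The left side does not depend on the sign. Thus $\Phi_+(z^{2j})=\Phi_-(z^{2j})$.

*Odd powers.* Apply Lemma 2.1(2) to both sides of (3.3):

$$\operatorname{Str}(D^{2j+1}\hat w)\pm\operatorname{Str}(J^{2j+1}\hat w)=(-1)^j\Phi_\pm(z^{2j+1})+\operatorname{Str}(D_\pm^{2j+1}\hat w).$$

The last term vanishes, because $\tau_K$ is zero on $\mathrm{Cl}(L^\perp)$. Also $J^{2j+1}=(-1)^j\sum_{t>0}t^{2j+1}J^{(t)}$. Subtracting the two equations gives

$$\Phi_+(z^{2j+1})-\Phi_-(z^{2j+1})=2\sum_{t>0}t^{2j+1}c_{E,\mu}(J^{(t)}\hat w).$$

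Together, the two cases show that for every polynomial $g$,

$$\Phi_+(g)-\Phi_-(g)=\sum_{t>0}\big(g(t)-g(-t)\big)\,c_{E,\mu}(J^{(t)}\hat w).$$

This sum and the sums in (3.2) are finite. Polynomial interpolation finishes the proof. ∎

## 4. The character formula

For a flat $K$ and $\mu\in K_{\mathbb C}$, define the *leading term*

$$\ell_{K,\mu}=c_{E,\mu},\qquad E\text{ any face spanning }K\text{ with }\operatorname{Re}\mu\in\overline E .$$

This is independent of $E$. Indeed, two such faces are joined by a generic segment in $K$ near $\operatorname{Re}\mu$. The segment crosses only walls containing $\operatorname{Re}\mu$. At each of them Theorem 3.1 applies with $\operatorname{Re}z=0$, so there is no jump.

Write $\nu_K$ for the orthogonal projection of $\nu$ to $K_{\mathbb C}$.

**Theorem 4.1.** *Let $X$ be any virtual module. Let $\xi$ be generic in a flat $L$, and let $F$ be the face containing $\xi$. For $\nu\in L_{\mathbb C}$ and $a\in\mathcal T_L$,*

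$$c_{F,\nu}(a)=\sum_{j\ge0}(-1)^j\sum_{(\mathbf L,\mathbf t)}\ell_{L_0,\nu_{L_0}}\big(J_1^{(t_1)}\cdots J_j^{(t_j)}a\big). \tag{4.1}$$

*The inner sum is over the $\xi$-admissible pairs with $j$ steps that start at any flat $L_0$, end at $L$, and satisfy $\nu=\nu_{L_0}-\sum_i t_iu_i$.*

*Proof.* We use induction on $\dim L$; the case $L=0$ is trivial. Fix $\nu$ and put $\eta=\operatorname{Re}\nu$. Both sides are locally constant on the set of generic $\xi$, so it suffices to treat almost every $\xi$.

We may therefore assume that the ray $\xi+r\eta$, $r\ge0$, meets no flat of codimension at least two in $L$. For large $r$ it stays in one face spanning $L$, and the closure of that face contains $\eta$. The functional attached to that face and to $\nu$ is $\ell_{L,\nu}$.

For a flat $K$ of codimension one in $L$, let $u_K\in L$ be its unit normal with $\langle\xi,u_K\rangle>0$. Let $J_K$ be the associated element, and put $t_K=-\langle\nu,u_K\rangle$. The ray crosses $K$ exactly when $\operatorname{Re}t_K>0$, and it then passes from the $+$ side to the $-$ side.

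By Theorem 3.1, a jump can occur only if $t_K$ is real. The crossing point is then

$$\xi^K=\xi+r_K\eta,\qquad r_K=\langle\xi,u_K\rangle/t_K ,$$

and it lies in a face $E_K$ spanning $K$. Adding the jumps gives

$$c_{F,\nu}(a)=\ell_{L,\nu}(a)-\sum_{K:\ t_K\in\mathbb R_{>0}}c_{E_K,\nu_K}\big(J_K^{(t_K)}a\big). \tag{4.2}$$

The map $\xi\mapsto\xi^K$ is the linear projection onto $K$ along $\eta$. Hence $\xi^K$ is generic for almost every $\xi$, and we may apply the induction hypothesis to each term of (4.2).

For a pair ending at $K$ with $\nu_K=\nu_{L_0}-\sum_{i<j}t_iu_i$, we have

$$\langle\xi^K,u_i\rangle/t_i=\langle\xi,u_i\rangle/t_i-r_K .$$

So this pair is $\xi^K$-admissible exactly when appending the step $(L,u_K,t_K)$ gives a $\xi$-admissible pair. Every term of (4.1) with $j>0$ arises once in this way. The term with $j=0$ is $\ell_{L,\nu}(a)$. ∎

**Corollary 4.2.** *Formulas (1.3) and (1.4) hold for every virtual module satisfying*

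$$\ell_{K,\mu}=0\qquad\text{for all flats }K\ne0\text{ and all }\mu\in K_{\mathbb C}. \tag{V}$$

*Proof.* Take $L=V^w$ and $a=\hat w$ in (4.1). Only chains starting at $0$ contribute, and $\ell_{0,0}=\operatorname{Str}_\chi$. The left side is $\operatorname{tr}(w,X_{F,\nu})\,\tau_L(\tilde w)$. With orientations matched along each chain, $\tau_L(\tilde w)=\tau(u_1\cdots u_d\tilde w)\neq0$. Therefore

$$\operatorname{tr}(w,X_{F,\nu})=(-1)^d\sum_{\substack{(\mathbf L,\mathbf t)\ \xi\text{-admissible}\\ \nu=-\sum t_iu_i}}Q_\chi(\mathbf L,\mathbf t;w).$$

Summing over $\nu$ gives (1.3). If $\xi\in\overline C$, then $x_v^F=x_v$ for $v\in L$. Multiplying by $p(\nu)$ before summing then gives (1.4). ∎

**Proof of Theorem A.** We verify (V). Suppose $E\ne0$ is a face with $\operatorname{Re}\mu\in\overline E$ and $X_{E,\mu}\neq0$. By Lemma 2.2(1), we may assume $E\subset\overline C$. Choose a nonzero $\omega\in\overline E$.

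Dominant vectors have nonnegative inner products, so $\langle\operatorname{Re}\mu,\omega\rangle\ge0$. But $\langle\mu,\omega\rangle$ is an eigenvalue of $x^E_\omega=x_\omega$, which contradicts the discrete series condition. So (V) holds, and Corollary 4.2 gives both formulas.

The last assertion is a standard fact about the cocenter (see [CH2]). In $\operatorname{gr}\mathbb H=S(V_{\mathbb C})\rtimes W$ we have $[x_v,wp]=w\,x_{w^{-1}v-v}\,p$, and $(w^{-1}-1)V=(V^w)^\perp$.

For each $w$, choose a generic $\xi\in V^w$, with face $F$. By induction on degree, the elements $w\,p(x^F)$, with $p\in S(V^w_{\mathbb C})$, span $\mathbb H$ modulo commutators. Each of them is $W$-conjugate to an element covered by (1.4). ∎

## 5. Springer representations

Write $e'>e$ if $e\in\overline{Ge'}\setminus Ge'$. We use the following published facts.

**(S1)** [BM] The Springer action comes from a $G\times\mathbb C^*$-equivariant action on $R\pi_*\mathbb C$, where $\pi:\tilde{\mathfrak g}\to\mathfrak g$ is the Grothendieck–Springer map.

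For a standard parabolic subgroup $P$, its Weyl group $W_P$ already acts on the direct image on $\{(x,\mathfrak p):x\in\mathfrak p,\ \mathfrak p\in G/P\}$. Hence $W_P$ commutes with multiplication by equivariant classes pulled back from $\mathcal P_e=\{\mathfrak p\in G/P:e\in\mathfrak p\}$.

**(S2)** [BM] The difference $\chi_{e,\phi}-\sigma_{e,\phi}$ is a linear combination of the $\sigma_{e',\phi'}$ with $e'>e$.

**(S3)** [DLP] The odd cohomology of $\mathcal B_e$ vanishes. In particular, its equivariant cohomology for a torus is free over the equivariant cohomology of a point.

**(S4)** [L1] Let $\mathbb C^*$ act on $\mathcal B_e$ through the cocharacter $h$. The Springer operators and equivariant Chern classes satisfy the graded Hecke relations on $H^*_{\mathbb C^*}(\mathcal B_e)$. Specializing the equivariant parameter to $-1$ gives an $\mathbb H$-module $X_e$ with a commuting action of $A(e)$. By (S3), $X_e\cong H^*(\mathcal B_e)$ as a $W\times A(e)$-module.

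Localization identifies $X_e$ with $H^*(\mathcal B_e^h)$. There $x_v$ multiplies by a class whose degree-zero part is $\mathfrak b\mapsto-\langle v,h_{\mathfrak b}\rangle$. Here $h_{\mathfrak b}$ is the image of $h$ in $\mathfrak b/[\mathfrak b,\mathfrak b]=\mathfrak h$, with the roots of $\mathfrak b$ taken as positive.

Put $X_{e,\phi}=\operatorname{Hom}_{A(e)}(\phi,X_e)$. The virtual module $X_{e,s}=\sum_\phi\operatorname{tr}\phi(s)\,X_{e,\phi}$ has $W$-character $\chi_{e,s}$. The next lemma is an analogue of the supertemperedness of elliptic virtual characters of $p$-adic groups [He].

**Lemma 5.1.** *If $(e,s)$ is elliptic, then $X_{e,s}$ satisfies* (V).

*Proof.* A semisimple automorphism of a nonzero semisimple Lie algebra has a nonzero fixed vector. Since $Z$ is reductive, ellipticity forces $Z^\circ$ to be a torus (compare [R]). Thus $\operatorname{Lie}Z$ contains no nonzero nilpotent element.

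Put $\mathfrak s=\operatorname{span}(e,h,f)$. Fix a fundamental weight $\omega$, with maximal parabolic subgroup $P$. Embed $G/P$ as the variety of highest weight lines in the representation of highest weight $\omega$.

A point $\mathfrak p\in\mathcal P_e^h$ is a line killed by $e$. On this line $h$ acts by $\langle\omega,h_{\mathfrak b}\rangle$, for any Borel subalgebra $\mathfrak b\subset\mathfrak p$ containing $h$. By $\mathfrak{sl}_2$-theory this number is nonnegative, and it is zero exactly on

$$\mathcal P^0=\{\mathfrak p\in G/P:\mathfrak s\subset\mathfrak p\}.$$

In particular, all eigenvalues of $x_\omega$ on $X_e$ are real and nonpositive.

*The set $\mathcal P^0$ is finite.* If $\mathfrak p\in\mathcal P^0$, then $\mathfrak s$ lies in a Levi factor of $\mathfrak p$. Let $\bar{\mathfrak n}$ be the corresponding opposite nilradical. The tangent space to $\mathcal P^0$ at $\mathfrak p$ lies in $(\mathfrak g/\mathfrak p)^{\mathfrak s}\cong\bar{\mathfrak n}\cap\operatorname{Lie}Z=0$.

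*The element $s$ has no fixed point on $\mathcal P^0$.* Otherwise the reductive closed subgroup generated by $s$ and the image of $SL_2$ would lie in a proper parabolic subgroup, and hence in a Levi factor of it. The centre of that Levi factor would give a nonzero $s$-fixed vector in $\operatorname{Lie}Z$.

Each $\mathfrak p\in\mathcal P^0$ is isolated in $\mathcal P_e^h$, so it defines an idempotent of $H^*(\mathcal P_e^h)$. Let $X_{\mathfrak p}\subset X_e$ be the image of multiplication by this idempotent. By (S1), (S4) and localization, $X_{\mathfrak p}$ is stable under $W_P$ and all $x_v$. The generalized kernel of $x_\omega$ is $\bigoplus_{\mathfrak p\in\mathcal P^0}X_{\mathfrak p}$, and $sX_{\mathfrak p}=X_{s\mathfrak p}$.

Now let $E\neq0$ be a face with span $K$, and let $\operatorname{Re}\mu\in\overline E$. We may assume $E\subset\overline C$, and we choose the fundamental weight $\omega$ in $\overline E$. Then $\langle\operatorname{Re}\mu,\omega\rangle\ge0$, so $(X_e)_{E,\mu}$ lies in the generalized kernel of $x_\omega$. It is therefore the direct sum of its intersections with the $X_{\mathfrak p}$.

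For $w\in W_K\subset W_P$, the operator $ws$ permutes these summands without fixing any index. Its trace is zero, which proves (V). ∎

The identification of the numerator follows the argument of [CT, §3.3].

**Lemma 5.2.** *For $a\in\mathcal T$, we have $\operatorname{Str}_{\chi_{e,\phi}}(a)=\operatorname{Str}_{\sigma_{e,\phi}}(\mathrm{pr}_e\,a)$.*

*Proof.* Let $(v_i)$ be an orthonormal basis of $V$. Put $D=\sum_i\tilde x_{v_i}\otimes v_i$ and $U=\sum_{\alpha\in R^+}k_\alpha\hat\alpha$. These anticommute, and $D+U=\sum_i x_{v_i}\otimes v_i$. Squaring gives the formula of [BCT],

$$D^2=\Omega-\sum_i x_{v_i}^2 .$$

The central element $\sum x_{v_i}^2$ has the single eigenvalue $|h|^2$ on $X_e$. By Lemma 2.1(1), $\operatorname{Str}_{\chi_{e,\phi}}((\Omega-|h|^2)a)=0$ for all $a\in\mathcal T$. Hence, for every polynomial $g$,

$$\operatorname{Str}_{\chi_{e,\phi}}(g(\Omega)a)=g(|h|^2)\operatorname{Str}_{\chi_{e,\phi}}(a). \tag{5.1}$$

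If $\operatorname{ad}e$ has Jordan blocks of sizes $\lambda_i$, then

$$|h|^2=\operatorname{tr}(\operatorname{ad}h)^2=\tfrac13\sum_i(\lambda_i^3-\lambda_i).$$

If $e'>e$, the Jordan type of $\operatorname{ad}e'$ dominates that of $\operatorname{ad}e$. The two types differ, because the ranks are the orbit dimensions. Strict convexity gives $|h'|^2>|h|^2$.

Inverting (S2), $\sigma_{e,\phi}-\chi_{e,\phi}$ is a combination of the $\chi_{e',\phi'}$ with $e'>e$. Evaluate the corresponding functionals on $\mathrm{pr}_e\,a$. By (5.1), the terms with $e'>e$ vanish, and $\chi_{e,\phi}$ contributes $\operatorname{Str}_{\chi_{e,\phi}}(a)$. ∎

**Proof of Theorem B.** Corollary 4.2 and Lemmas 5.1 and 5.2 give (1.5).

Now let $s\in Z$ be any semisimple element. Let $T$ be a maximal torus of the reductive group $Z_Z(s)$, and put $M=Z_G(T)$. This Levi subgroup contains $s$, and its Lie algebra $\mathfrak m$ contains $e,h,f$. Their common centralizer in $\mathfrak m$ is $\operatorname{Lie}T$, which is central. So $(e,s)$ is elliptic in the adjoint group of $M$.

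By character orthogonality for $A(e)$, formula (1.6) reduces to

$$\chi_{e,s}=\operatorname{Ind}_{W(M)}^W\chi^M_{e,s}. \tag{5.2}$$

This is the Alvis–Lusztig induction theorem [L2] with the action of $s$ retained. We recall the localization argument (compare [Tr]) to check that it respects $s$.

Choose $z\in\operatorname{Lie}T$ with centralizer $\mathfrak m$, and put $\mathcal Y=\pi^{-1}(e+\mathbb Cz)$. Both $T$ and $s$ fix this line pointwise, and $\mathcal Y^T=\mathbb C\times\mathcal B_e^T$. The restriction maps

$$H_T^*(\mathcal B_e)\longleftarrow H_T^*(\mathcal Y)\longrightarrow H_T^*(\mathcal B_{e+z})$$

therefore commute with $W$ and $s$, and become isomorphisms after localization. The two outer modules are graded and free. Hence $ws$ has the same trace on $H^*(\mathcal B_e)$ and on $H^*(\mathcal B_{e+z})$.

Consider the open set of $x\in\mathfrak m$ whose semisimple part has centralizer contained in $\mathfrak m$. Over it, $\pi$ is $M$-equivariantly a disjoint union of $|W/W(M)|$ copies of the Grothendieck–Springer map of $M$. The $W$-action on the direct image is the induced action, because this holds on the regular semisimple locus, which determines the action. Taking the stalk at $e+z$ gives (5.2). ∎

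## 6. Proof of Theorem C

By Theorem A and linearity, it suffices to show that the right side of (1.3), with $\chi=\chi^\lambda$ and a suitable generic $\xi$, equals $\Psi_\lambda(\mathbf a;\beta)$.

**Single steps.** Consider a step $K\subset L$. Let $Y$ be a module for the graded Hecke algebra of $(W_K,K^\perp)$ on which all $\tilde x_v$ vanish. Apply Theorem 3.1 for this algebra, at the origin. Since $y_-=-y_+$ on $Y$, we get

$$\operatorname{Str}_Y(J^{(t)}a)=\operatorname{Str}_{\partial_tY}(a)\quad(a\in\mathcal T_L),\qquad\partial_tY:=Y[t]-Y[-t],$$

where $Y[z]$ is the $z$-eigenspace of $y_+$.

Only the elliptic character of $\partial_tY$ matters, so we may replace it by any combination of such modules with the same elliptic character. Iterating computes $Q_\chi$ as the value at $w$ of $\partial_{t_d}\cdots\partial_{t_1}\chi$. For a product of groups, each step affects only one factor.

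We need two families of modules with $\tilde x=0$. For $S_c$, take the one-dimensional module $\mathbf 1$ on which $S_c$ acts trivially. For $B_q$, use the chamber $0<v_1<\dots<v_q$. Let $Y_\lambda$ be the Specht module, with sign changes acting trivially and $x_i=m+\sum_{j<i}(j\ i)$.

There are two kinds of step.

*(i) From $B_q$ to $S_c\times B_{q-c}$.* Up to conjugacy, $u=c^{-1/2}(e_{q-c+1}+\dots+e_q)$. Restrict the Specht module to $S_c\times S_{q-c}$. On the summand for a skew shape $\theta$, the operator $y_+$ acts by $\sqrt c$ times the average of $m+\text{content}$ over $\theta$.

A $c$-cycle has trace $(-1)^{\operatorname{ht}\theta}$ on the skew Specht module if $\theta$ is a border strip, and trace zero otherwise. So, on the elliptic set,

$$\partial_t\chi^\lambda=\sum_{\theta:\ \sqrt c\,|v_\theta|=t}(-1)^{\operatorname{ht}\theta}\operatorname{sgn}(v_\theta)\ \mathbf 1\otimes\chi^{\lambda\setminus\theta}.$$

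The time of this step is $\bar\xi/|v_\theta|$, where $\bar\xi$ is the signed average of $\xi$ on the chosen block.

*(ii) From $S_c$ to $S_{c'}\times S_{c''}$.* The vector $u$ is $\sqrt{c'c''/c}$ times the vector with entries $1/c'$ on the first block and $-1/c''$ on the second. On $\mathbf 1$, the operator $y_+$ is the scalar $\frac12\sqrt{cc'c''}$. So $\partial_t\mathbf 1=\mathbf 1$ for this value of $t$, and $\partial_t\mathbf 1=0$ otherwise. The time is $2(\bar\xi'-\bar\xi'')/c$, where the bars denote the two block averages.

**Uniqueness in type $A$.** Let $w\in S_c$ have $q$ cycles. By (ii), every nonzero $Q_{\mathbf 1}$ equals $1$. Apply Theorem A to the Steinberg module, whose elliptic character is $(-1)^{c-1}\mathbf 1$. If $N$ is the number of admissible pairs with $Q_{\mathbf 1}\neq0$, we get

$$(-1)^{c-q}=(-1)^{q-1}(-1)^{c-1}N .$$

Hence exactly one admissible pair contributes.

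**The recursion.** Conjugate $w$ so that its positive cycles are ordinary permutation cycles. Take a generic $\xi$ with value $N_i$ on the $i$-th positive cycle, where $N_1\gg N_2\gg\dots\gg N_d>0$. We argue by induction on $d$, the case $d=0$ being immediate.

For an admissible pair we have $\xi=\sum r_it_iu_i$. The relevant $t_i$ lie in a finite set, so the largest time $r_1$ is at least a positive constant times $N_1$. The first step, which is of type (i), must therefore involve cycle $1$, with positive sign.

That step also chooses a subset $I\subset\{2,\dots,d\}$, signs $\epsilon_i$ for $i\in I$, and a border strip $\theta$. Put

$$b=\sum_{i\in I}a_i,\qquad c=a_1+b,\qquad b\eta=\sum_{i\in I}\epsilon_ia_iN_i .$$

Including its factor $-1$ from $(-1)^d$, the step has weight $-(-1)^{\operatorname{ht}\theta}\operatorname{sgn}(v_\theta)$. Its time is

$$r_1=\frac{a_1N_1+b\eta}{c|v_\theta|}.$$

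The rest of the chain is a shuffle of a chain in $B_{n-c}$ and a chain in $S_c$. Two admissible chains have exactly one shuffle with decreasing times. So the sum factors, subject to all remaining times being less than $r_1$.

The times in $B_{n-c}$ do not depend on $N_1$, so there this restriction is automatic. By induction, that factor contributes $\Psi_{\lambda\setminus\theta}((a_i)_{i\notin I\cup\{1\}};\beta)$.

The unique contributing pair in $S_c$ has $|I|$ steps and weight $(-1)^{|I|}$. If $I\ne\emptyset$, it first separates cycle $1$ from the others, at time $2(N_1-\eta)/c$. Indeed, for large $N_1$, this step followed by the contributing pair for the other cycles is admissible. Its time is less than $r_1$ exactly when

$$(a_1-2|v_\theta|)N_1+(b+2|v_\theta|)\eta>0 .$$

This holds for all sign choices if $a_1>2|v_\theta|$, and for none if $a_1<2|v_\theta|$. In the case of equality it holds for exactly half of them, since $\eta\neq0$ and reversing all signs reverses $\eta$.

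The number of contributing sign choices is thus $2^{|I|}\kappa_{I,\theta}$. Multiplying the factors gives (1.7). ∎

## 7. Two examples

**The orbit $G_2(a_1)$, at $w=1$.** Rescale so that the two values of $|k_\alpha|$ are $1$ and $\sqrt3$. Then $\Omega$ acts by $4$ on the Dirac index. An admissible chain is determined by one of the six reflecting lines.

Three lines have $\mathbf t=(\sqrt3,1)$. Such a line is admissible when it is within $30^\circ$ of $\xi$, so exactly one is admissible. The other three have $\mathbf t=(1,\sqrt3)$. These are admissible within $60^\circ$ of $\xi$, so exactly two are admissible.

For trivial $\phi$, the quotient $Q$ equals $1$ on both kinds of line. For the two-dimensional representation of $A(e)=S_3$, it equals $-1$ on the first kind and $1$ on the second. The formula gives dimensions $1+2=3$ and $-1+2=1$. These agree with the known cohomology of the subregular fibre, whose total dimension is $3+2\cdot1=5$.

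**The orbit $(4,2)$ in $\mathfrak{sp}_6$.** Here $m=1/2$. Rule (1.7) gives

$$\Psi_{(2,1)}((1,1,1);\emptyset)=4,\qquad \Psi_{(2,1)}((2,1);\emptyset)=\Psi_{(2,1)}((1,2);\emptyset)=-2,\qquad \Psi_{(2,1)}((3);\emptyset)=1 .$$

These are the values of $(\mathbf 1+V)\otimes\operatorname{sgn}$, the known $W$-character of the subregular discrete series with trivial $\phi$. The rule also gives $\Psi_{(1^3)}((1,1,1);\emptyset)=1$, the dimension of the other discrete series attached to this orbit.
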